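\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\uCM}{\underline{CM}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bC}{\mathbb{C}}
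\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\Lcon}{\Lambda_{\mathrm{con}}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\PBr}{\mathsf{PBr}}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Stability conditions for contraction algebras of crepant contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
August and Wemyss proved that the stability manifold of the contraction algebra of a terminal $3$-fold flop is the universal cover of a hyperplane complement, with Galois group acting by autoequivalences. We determine exactly which contraction algebras have this property, among all crepant contractions to compound Du Val singularities with fibres of dimension at most one, in every dimension. With two or more curves, it holds if and only if the contraction is small or self-dual, and if and only if every silting complex is tilting. With three or more curves, in all other cases the central charge map is not even a covering of its image. Corollaries include faithful pure braid actions and a classification of tilting complexes for non-isolated singularities.
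\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the exact range in which the stability manifold of a contraction algebra is governed by its hyperplane arrangement. Isolated singularities and dimension three turn out to be irrelevant. Contracted divisors do matter, and they are allowed precisely when the contraction has an extra symmetry.

\subsection{Beyond terminal flops}
Let $R$ be a complete local compound Du Val singularity of dimension $d\geq2$, so that $R$ modulo some regular sequence is a Kleinian singularity. By a \emph{crepant contraction} we mean a projective birational crepant morphism $f\colon X\to\Spec R$ with $X$ normal and with fibres of dimension at most one. If the closed fibre has $n$ curves, then Van den Bergh's tilting bundle pushes down to a module $N=R\oplus N_1\oplus\dots\oplus N_n$, and the contraction algebra is $\Lcon=\uEnd_R(N)$ \cite{VdB,DW}. It need not be finite dimensional, so we consider the category $\cD(\Lcon)$ of complexes with finite dimensional total cohomology, and the central charge map
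\[
p\colon\Stab\cD(\Lcon)\to\bC^n.
\]
The Kleinian slice determines a restriction $\cH$ of an ADE root arrangement. Set $\cX=\bC^n\setminus\cH_\bC$.

When $d=3$, $X$ is terminal and $f$ is a flopping contraction, August and Wemyss \cite{AW} showed that $p$ is the universal cover of $\cX$, that its Galois group acts by standard autoequivalences, and that its source is contractible. Their proof uses that $\Lcon$ is a finite dimensional symmetric algebra, and that $f$ is an isomorphism away from one point.

The closest later work is by Enomoto \cite{En}. He shows that the space of algebraic stability conditions is invariant under derived local base change, and he treats maximal modifying modules in higher dimension that remain maximal on an isolated $3$-fold slice. For $d=2$, the preprojective algebras of types $D_{2m}$, $E_7$ and $E_8$ are known to have contractible stability manifolds \cite{AM,AK,AD}. On the other hand, those of types $A_{\geq4}$, $D_{2m+1}$ with $m\geq2$, and $E_6$ are not even silting-discrete \cite[Theorem~A.1]{A3}. So some hypothesis on $f$ is needed.

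\subsection{Main result}
Call $f$ \emph{small} if it contracts no divisor, and \emph{self-dual} if each $N_j$ is isomorphic to its syzygy $\Omega N_j$. The second condition also has a geometric meaning. The singularity $\Spec R$ is a double cover of a smooth germ, and $\Omega N_j$ is the pullback of $N_j$ along the covering involution \cite{Kn}. Thus $f$ is self-dual when this involution lifts to $X$ and preserves each of the $n$ curves.

\begin{thm}[\ref{positive}, \ref{main}]\label{intro main}
Let $f$ be a crepant contraction with $n\geq2$ curves, in any dimension. The following are equivalent.
\begin{enumerate}
\item $f$ is small or self-dual.
\item $p$ is the universal cover of $\cX$, and every deck transformation is induced by a standard autoequivalence.
\item Every silting complex of $\Lcon$ is a tilting complex.
\end{enumerate}
If $n\geq3$, they are also equivalent to the following.
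\begin{enumerate}
\item[(4)] $p$ is a covering map onto its image.
\end{enumerate}
When \textup{(1)} holds, $\Stab\cD(\Lcon)$ is contractible.
\end{thm}

For $n=1$ the algebra is local and $p$ is the exponential map, so (2)--(4) always hold. The theorem of \cite{AW} is the implication (1)$\Rightarrow$(2), with contractibility, for terminal $3$-fold flops.

The proof compares $\Lcon$ with the derived contraction algebra $\Gamma$, whose stability manifold is always the universal cover of $\cX$. Under (1), the cone of $\Gamma\to\Lcon$ is an invertible bimodule, and the two silting theories agree. This argument needs no Fourier--Mukai transforms.

The converse is harder. If the silting theories disagree, then some heart acquires a new arrow. The difficulty is that the new arrow may replace an old one, in which case K-theory does not see it. We exclude this using a third vertex and an argument of Sylvester--Gallai type on $\cH$.

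Two questions remain open. We do not know whether (4) alone implies (1) when $n=2$, nor whether $\Stab\cD(\Lcon)$ is always contractible when (1) fails.

\subsection{Corollaries}
The algebraic consequences drawn in \cite{AW} now extend to the larger class. Let $\cC$ be the category of complexes $F\in\D^{\mathrm b}(\operatorname{coh}X)$ supported on the closed fibre with $\mathbf{R}f_*F=0$.

\begin{cor}[\ref{braid cor}]
Suppose that $f$ is small or self-dual. Then $\pi_1(\cX)$ embeds in the group of standard autoequivalences of $\Lcon$, basic tilting complexes correspond to morphisms in the Deligne groupoid with a fixed target, and $\Stab\cD(\Lcon)\cong\Stab\cC$.
\end{cor}

For surfaces, the contraction algebras are the idempotent subalgebras of the Dynkin preprojective algebras $\Pi$.

\begin{cor}[\ref{preproj cor}]
Let $e\in\Pi$ be a sum of at least three vertex idempotents. The central charge map of $e\Pi e$ is a covering of its image if and only if the Nakayama permutation of $\Pi$ fixes each of these vertices.
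\end{cor}

In type $A$, the criterion becomes a coprimality condition on the equation of $R$; see Corollary~\ref{type A}.

\subsection*{Conventions}
The ground field is $\bC$, and modules are right modules. CM means maximal Cohen--Macaulay. Silting objects are taken to be basic unless stated otherwise. A standard equivalence is one given by a two-sided tilting complex. Stability conditions are locally finite, in the sense of \cite{B1}.

\section{Modifying Generators and Wall Crossing}

Let $S=\bC[[g_1,\dots,g_{d-2}]]$ and write $\ov M=M\otimes_S\bC$. Throughout, $R$ is a complete local flat $S$-algebra such that $\ov R$ is a Kleinian singularity, with Dynkin diagram $\Delta$. Thus $R$ is a normal hypersurface whose singular locus is finite over $S$. In particular, stable Hom spaces between CM modules are finitely generated over $S$.

\subsection{Modifying Generators}
A \emph{modifying generator} is a basic CM module $N=N_0\oplus\dots\oplus N_n$, with $N_0=R$ and each $N_j$ indecomposable, such that $\Lambda=\End_R(N)$ is CM. Then $\Lambda$ is a symmetric order \cite[\S2]{IW1}, so $\CM\Lambda$ is a Frobenius category with stable category $\Dsg(\Lambda)$. Write $e_j$ for the idempotents of $\Lambda$, and put
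\[
A=\Lcon=\uEnd_R(N).
\]
The dual $N^*$ is a modifying generator with contraction algebra $A^{\mathrm{op}}$. Deleting summands of $N$ replaces $A$ by some $eAe$.

Every crepant contraction gives a modifying generator \cite[\S3]{VdB}, \cite[\S4]{IW2}, which is locally free exactly where $f$ is an isomorphism. We prove all results for arbitrary modifying generators. Call $N$ \emph{small} if it is free at every prime of height two, and \emph{self-dual} if $\Omega N_j\cong N_j$ for all $j\geq1$.

If $N$ is small, then $\Ext^1_R(N,N)=0$. Indeed, with $F$ free, there is an exact sequence
\[
0\to\End_R(N)\to\Hom_R(F,N)\to\Hom_R(\Omega N,N)\to\Ext^1_R(N,N)\to0.
\]
At a minimal prime of the support of the last term, the first three terms would have depth at least $3,3,2$, contradicting the depth lemma.

The map $\ov\Lambda\to\End_{\ov R}(\ov N)$ is an isomorphism, since both sides are CM over $\ov R$ and they agree on the punctured spectrum. So the $\ov N_j$ are distinct indecomposables. The McKay correspondence then identifies $\{1,\dots,n\}$ with a subset $I\subseteq\Delta$.

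\begin{lem}\label{sing}
There is a fully faithful triangle functor $\Dsg(\Lambda)\to\prod_x\uCM R_x$, where the product is finite and each $R_x$ is a complete local hypersurface. If $d=2$, the $R_x$ are Kleinian singularities.
\end{lem}
\begin{proof}
Let $X\to\Spec R$ be the projective scheme parametrising locally free $\Lambda$-module quotients of $N$ with dimension vector $(\rank N_j)$. Its formation commutes with base change. By \cite[\S5]{Ka}, $\ov X$ is the partial resolution of $\ov R$ with curves $I$, and the universal quotient on $\ov X$ is Van den Bergh's tilting bundle.

The morphism $X\to\Spec R$ is an isomorphism over the regular locus. The closure of that locus in $X$ contains $\ov X$, so $X$ has dimension at least $d$ at each closed point $x$. Write $\widehat{\mathcal O}_{\ov X,x}=\bC[[u,v,w]]/(\ov h)$. Then $R_x=\widehat{\mathcal O}_{X,x}$ is a quotient of the $d$-dimensional domain $S[[u,v,w]]/(h)$ for some lift $h$, and so equals it. Hence $X$ is flat over $S$ with hypersurface singularities. By Nakayama's lemma, the universal quotient is a tilting bundle with endomorphism ring $\Lambda$. Thus $\Dsg(\Lambda)\simeq\Dsg(X)$.

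The singular locus of $X$ is finite over $S$, so it lies in an affine open subset, and this subset has the same singularity category \cite[1.14]{Or}. Stable Hom spaces on it are finite over $S$. They are therefore the products of their completions at the singular closed points.
\end{proof}

\begin{lem}\label{exchange}
Let $i\geq1$ and $N'=N/N_i$. There is a modifying generator $\nu_iN=N'\oplus K$, together with exact sequences
\[
0\to K\to Q_0\to N_i\to0,\qquad 0\to N_i\to Q_1\to K\to0
\]
with $Q_0,Q_1\in\add N'$, which stay exact under $\Hom_R(N',-)$ and $\Hom_R(-,N')$. Moreover $\nu_i\nu_iN\cong N$.
\end{lem}
\begin{proof}
The module $\Hom_R(N',N_i)$ is an indecomposable non-projective object of $\CM\End_R(N')$. By Lemma~\ref{sing} for $N'$ and Eisenbud periodicity \cite{Ei}, it is its own second syzygy. Its minimal projective resolution gives the two sequences. The module $\nu_iN$ is modifying by \cite[6.10]{IW1}.
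\end{proof}

\subsection{Hyperplanes}
Let $\alpha_j$ and $\omega_j$ be the simple roots and fundamental weights of $\Delta$, with $(\alpha_j,\omega_k)=\delta_{jk}$. The arrangement $\cH$ is the restriction of the root hyperplanes to the span of $\{\omega_j\mid j\in I\}$. Every chamber of $\cH$ is a face of a Weyl chamber, so its primitive ray generators form a basis of the lattice $\bigoplus_{j\in I}\mathbb Z\omega_j$. Let $\theta_1,\dots,\theta_n$ be the coordinates in such a basis. Since the sum of a system of simple roots of $\Delta$ is a root,
\begin{equation}\label{sum root}
\{\theta_1+\dots+\theta_n=0\}\text{ belongs to }\cH.
\end{equation}

Let $V=\bigoplus V_j$ be the sum of all indecomposable CM $\ov R$-modules. Then $\widetilde\Pi=\End(V)$ is the completed affine preprojective algebra and $\Pi=\uEnd(V)$. The algebras $\ov\Lambda$ and $\ov A$ are idempotent subalgebras of these. The Nakayama permutation $\iota$ is the automorphism of $\Delta$ given by $\Omega V_j\cong V_{\iota j}$.

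\begin{lem}\label{euler}
Let $M\in\per\ov\Lambda$ satisfy $Me_0=0$ and $[M]=\sum_{j=0}^n m_j[e_j\ov\Lambda]$. Then for $k\geq1$, the Euler characteristic of $Me_k$ is $\sum_{j\geq1}m_j(\omega_j,\omega_k)$. In particular,
\begin{equation}\label{cartan}
\dim e_j\Pi e_k=(\omega_j+\omega_{\iota j},\omega_k)>0.
\end{equation}
\end{lem}
\begin{proof}
Inducing up, we may assume that $\ov\Lambda=\widetilde\Pi$. Send $[e_0\widetilde\Pi]$ to $0$ and $[e_j\widetilde\Pi]$ to $\omega_j$. The Koszul resolution shows that the $k$th simple goes to $\alpha_k$. Hence $\sum\chi(Me_k)\alpha_k=\sum m_j\omega_j$. For the last statement, apply $\Hom(V,-)$ to $0\to V_{\iota j}\to F\to V_j\to0$ to resolve $e_j\Pi$.
\end{proof}

\subsection{The Derived Contraction Algebra}
Let $\Gamma=\Gamma(N)$ be the derived quotient of $\Lambda$ by $e_0$. This is the dg $S$-algebra obtained by freely adjoining an element $\epsilon=e_0\epsilon e_0$ of degree $-1$ with differential $e_0$. Its formation commutes with reduction to $\ov R$, and with deleting summands of $N$. We use the following known facts.
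\begin{itemize}
\item[(G1)] Restriction identifies $\D(\Gamma)$ with $\{M\in\D(\Lambda)\mid Me_0=0\}$, and $\per\Gamma$ is the quotient of $\per\Lambda$ by $\operatorname{thick}(e_0\Lambda)$ \cite{KaY,Bo}.
\item[(G2)] The functor $q\colon\per\Gamma\to\uCM R$ induced by $M\mapsto Me_0$ gives isomorphisms $H^k\Gamma\cong\uHom_R(N,N[k])$ for all $k\leq0$ \cite[\S6.4]{Bo}. In particular $H^0\Gamma=A$.
\item[(G3)] The left and right mutations of $\Lambda$ at $i$ are tilting complexes, and $(-)e_0$ identifies their endomorphism rings with $\End_R(\nu_iN)$ \cite[6.8]{IW1}. They induce equivalences $\per\Gamma(\nu_iN)\to\per\Gamma(N)$ which commute with $q$, and which send the free module to the two mutations of $\Gamma$ at $i$.
\end{itemize}
We identify both $K_0(\per\Gamma)$ and $K_0(\per A)$ with $\bigoplus_{j\in I}\mathbb Z\omega_j$, by sending the $j$th projective to $\omega_j$.

\section{Silting Objects and Covering Maps}

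\subsection{Silting Generalities}
In this section $B$ is a dg $S$-algebra with no positive cohomology, such that every $H^kB$ is finitely generated over $S$ and $H^0B$ is basic with $n$ simples. Write $\cD(B)$ for the category of dg modules with finite dimensional total cohomology. The category $\per B$ is Krull--Schmidt, and we use the usual silting formalism \cite{AI,KY}.

A silting object $T=T_1\oplus\dots\oplus T_n$ has an aisle
\[
\cU_T=\{M\in\D(B)\mid\Hom(T,M[k])=0\text{ for all }k>0\}.
\]
This restricts to a bounded t-structure on $\cD(B)$, which determines $T$. Its heart $\cA_T$ is the category of finite length $\End(T)$-modules. The simples $Y_1,\dots,Y_n$ of $\cA_T$ satisfy $\RHom(T_i,Y_j)=\bC^{\delta_{ij}}$, so the $[T_i]$ and the $[Y_j]$ are dual bases. Let $C_T\subset K_0(\per B)_{\mathbb R}$ be the open cone spanned by the $[T_i]$.

The mutation $\mu_iT$ replaces $T_i$ by the object $T_i'$ in the triangle
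\begin{equation}\label{mut}
T_i'\to Q\to T_i\to T_i'[1],
\end{equation}
where $Q\to T_i$ is a minimal right $\add(T/T_i)$-approximation. On hearts this is the simple tilt at $Y_i$. It enlarges the aisle, and the new $i$th simple is $Y_i[-1]$. Call $T$ \emph{reachable} if it is obtained from $B$ by the operations $\mu_i^{\pm1}$.

Call $T'$ \emph{two-term over} $T$ if $\cU_T\subseteq\cU_{T'}\subseteq\cU_T[-1]$, or equivalently if $T'\in\add T[-1]*\add T$. Then $\cA_{T'}$ is the tilt of $\cA_T$ at a torsion pair, which has two consequences.
\begin{itemize}
\item A simple of $\cA_{T'}$ lies in $\cA_T$ or $\cA_T[-1]$, according as its class is positive or negative on $C_T$.
\item A simple of $\cA_T$ lies in $\cA_{T'}$ or $\cA_{T'}[1]$, according as its class is positive or negative on $C_{T'}$.
\end{itemize}

\subsection{A Covering Criterion}
In this subsection $\cH$ may be any finite central arrangement in $K_0(\per B)_{\mathbb R}$, with complexified complement $\cX$.

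\begin{dfn}
$B$ has \emph{type} $\cH$ if $C_T$ is a chamber of $\cH$ for every reachable $T$.
\end{dfn}

The next result combines arguments from \cite{PSZ} and \cite[8.3]{B2} with the following theorem of Qiu and Woolf \cite[Theorem~A]{QW}. Call a heart algebraic if it has finite length and finitely many simples. If every heart in a component of the tilting poset is algebraic and has finitely many tilts, then the corresponding stability conditions form a contractible component of $\Stab$.

\begin{prop}\label{type}
Suppose that $B$ has type $\cH$.
\begin{enumerate}
\item The heart of every bounded t-structure on $\cD(B)$ is some $\cA_T$. Every silting object is reachable, and is obtained from a shift of $B$ using only the operations $\mu_i$.
\item For every silting $T$ and every chamber $C$, some $T'$ two-term over $T$ has $C_{T'}=C$.
\item If $Y_a,Y_b$ are distinct simples of $\cA_T$ with $\Ext^1(Y_a,Y_b)\neq0$, then this space is one-dimensional, and $[Y_a]+[Y_b]$ defines a hyperplane of $\cH$.
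\item $\Stab\cD(B)$ is contractible, and $p$ is the universal cover of $\cX$.
\end{enumerate}
\end{prop}
\begin{proof}
In this proof, aisles are taken inside $\cD(B)$.

(1) and (2). Let $T$ and $T'$ be reachable, with $T'$ two-term over $T$. Mutating $T'$ at a simple which lies in $\cA_T$ gives another object two-term over $T$. It also increases by one the number of hyperplanes separating the cone from $C_T$. Following a minimal gallery proves (2) for reachable $T$.

Suppose that $\cU$ is an aisle with $\cU_{T'}\subsetneq\cU\subseteq\cU_T[-1]$. Then $\cA_{T'}\cap\cU[1]$ is a nonzero torsion class in $\cA_{T'}$, so it contains a simple. That simple lies in $\cA_T$, and mutating at it keeps the aisle inside $\cU$. Hence every aisle between $\cU_T$ and $\cU_T[-1]$ is reached from $T$ by at most $|\cH|$ operations $\mu_i$. In particular there are finitely many of them, and all shifts of $T$ are reachable.

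Now let $\cU$ be the aisle of any bounded t-structure. As $\cA_B$ has finitely many simples, $\cU_T[m]\subseteq\cU\subseteq\cU_T$ for some shift $T$ of $B$ and some $m\geq0$. The extension closure of $\cU$ and $\cU_T[1]$ is the aisle given by the torsion class that $H^0_T(\cU)$ generates. So it equals $\cU_{T'}$ for a reachable $T'$. If $m>0$, then $\cU_{T'}[m-1]\subseteq\cU\subseteq\cU_{T'}$. By induction, $\cU$ is the aisle of a reachable object. The same induction shows that $T$ is obtained from $T''$ by operations $\mu_i$ whenever $\cU_{T''}\subseteq\cU_T$. Taking $T''$ to be a large shift of $B$ completes (1).

(3) After rotating, a stable object is simple in the heart. So its class is a primitive normal to a hyperplane of $\cH$, and there are at most $n$ stable objects of each phase. Choose a stability condition on $\cA_T$ in which $Y_b$ has smaller phase than $Y_a$. Then $\mathbb P\Ext^1(Y_a,Y_b)$ parametrises distinct stable objects of one phase, and (3) follows.

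(4) Contractibility follows from (1), the finiteness shown above, and \cite{QW}. Since $C_T$ is a chamber, each normal $\alpha$ of $\cH$ is, up to sign, a non-negative combination of the $[Y_j]$. Hence $p$ lands in $\cX$.

Let $Z\in\cX$, and suppose that $|W(\alpha)-Z(\alpha)|<\sin(\pi/10)|Z(\alpha)|$ for the finitely many primitive normals $\alpha$. The same inequality then holds on all semistable objects of all stability conditions over $Z$. All hearts have finite length, so \cite[7.1, 6.4]{B1} deforms each of these stability conditions uniquely to one with central charge $W$. The bound is uniform over the fibre and locally uniform in $Z$, so $p$ is a covering. It is surjective because $\cX$ is connected, and universal because its source is contractible.
\end{proof}

\begin{prop}\label{cover implies type}
Suppose that every chamber of $\cH$ equals $C_T$ for some silting $T$. If $p$ is a covering of its image, then $B$ has type $\cH$.
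\end{prop}
\begin{proof}
Let $O$ be the set of real $\theta$ such that $\ii\theta$ lies in the image of $p$. For any silting $T$ and $\theta\in C_T$, the pair $(\ii\theta,\cA_T)$ is a stability condition. So $C_T\subseteq O$.

Suppose that a boundary point $\theta_1$ of $C_T$ lies in $O$. Choose a path $\theta_t$ which lies in $C_T$ for $t<1$. By path lifting, $(\ii\theta_t,\cA_T)$ converges as $t\to1$. But the mass of some $Y_j$ tends to zero, whereas mass is positive and continuous on $\Stab$.

Hence every $C_T$ is a connected component of $O$, and its boundary avoids $O$. The hypothesis now forces $O$ to be the complement of $\cH$, and the result follows.
\end{proof}

\begin{lem}\label{heredity}
If $B$ has type $\cH$, then so does $B^{\mathrm{op}}$, and $eBe$ has the type of the restriction of $\cH$ to $K_0(\per eBe)_{\mathbb R}$. If $B\Lo_S\bC$ has type $\cH$, then so does $B$.
\end{lem}
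\begin{proof}
For $B^{\mathrm{op}}$, use the duality $\RHom_B(-,B)$.

Let $U$ be silting in $\operatorname{thick}(eB)$, and suppose that $U$ is a summand of a silting object $T$ of $\per B$. A mutation of $U$ is presilting, and lies in $\add T[-1]*\add T$ or in $\add T*\add T[1]$. By Bongartz completion \cite[2.16]{Ai}, it is again a summand of a silting object. So by induction, the cone of every reachable $U$ is a face of a chamber of $\cH$. It is therefore a chamber of the restriction.

Finally, if $T$ is silting, then $T\Lo_S\bC$ is silting with endomorphism ring $\ov{\End(T)}$. So it has the same cone as $T$.
\end{proof}

We now return to the arrangement $\cH$ attached to $N$.

\begin{cor}\label{Gamma type}
$\Gamma$ has type $\cH$.
\end{cor}
\begin{proof}
By Lemma~\ref{heredity}, we may assume that $d=2$ and $I=\Delta$. Then $\nu_iN\cong N$, and the exchange sequences are the Auslander--Reiten sequences. By (G3), each mutation acts on the current basis as a simple reflection.
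\end{proof}

For flops and for surfaces, the resulting description of $\Stab\cD(\Gamma)$ is known; see \cite{HiW,HaW}. The base change step is a form of the reduction theorem in \cite{En}.

\section{Universal Covers for Small and Self-Dual Contractions}

Let $\Theta$ be the cone of $\Gamma\to A$, viewed as a $\Gamma$-bimodule. Its cohomology lies in degrees at most $-2$. Write $\Theta M=M\Lo_\Gamma\Theta$ and $M_A=M\Lo_\Gamma A$. Call a silting object $T\in\per\Gamma$ \emph{good} if $\Theta T\in\cU_T[2]$. Thus $\Gamma$ and its shifts are good.

\begin{lem}\label{compare}
Let $T\in\per\Gamma$ be silting. If $\Theta T\in\cU_T$, then $T_A$ is silting, possibly not basic, and $\End(T)\to\End(T_A)$ has cokernel $\Hom(T,\Theta T)$. If $T$ is good, this map is an isomorphism.
\end{lem}
\begin{proof}
Take cohomology in the triangle $\REnd_\Gamma(T)\to\REnd_A(T_A)\to\RHom_\Gamma(T,\Theta T)$.
\end{proof}

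\begin{cor}\label{A type}
The map $p\colon\Stab\cD(A)\to\bC^n$ is a covering of its image if and only if $A$ has type $\cH$.
\end{cor}
\begin{proof}
If $T$ is two-term over $\Gamma$, then $\Theta T\in\cU_\Gamma[1]\subseteq\cU_T[1]$. So $T_A$ is silting and $\End(T)\to\End(T_A)$ is surjective, whence $C_{T_A}=C_T$. Thus every chamber is the cone of a silting complex of $A$. Now apply Propositions~\ref{cover implies type} and~\ref{type}.
\end{proof}

Let $\PBr$ be the group of standard autoequivalences $\Phi$ of $\D(A)$, up to isomorphism, which act trivially on $K_0$ and for which there is an autoequivalence $\Psi$ of $\per\Gamma$ with functorial isomorphisms
\[
\Phi(M_A)\cong(\Psi M)_A,\qquad q\Psi\cong q.
\]

\begin{thm}\label{positive}
Suppose that $N$ is small or self-dual.
\begin{enumerate}
\item Every silting object of $\per\Gamma$ is good, and $T\mapsto T_A$ is a bijection onto the silting complexes of $A$. These are all tilting.
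\item $\Stab\cD(A)$ is contractible, and $p$ is the universal cover of $\cX$.
\item $\PBr$ maps isomorphically onto the deck group of $p$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) and (2). Put $s=2$ if $N$ is small, and $s=1$ otherwise. Choose stable isomorphisms $N_j\to N_j[-s]$, and let $\eta\in H^{-s}\Gamma$ be their sum. If $s=2$, then $H^{-1}\Gamma\cong\Ext^1_R(N,N)=0$. So in both cases, by (G2), the cohomology of $J=\tau_{<0}\Gamma$ is free on $\eta$, both as a left and as a right $H^*\Gamma$-module.

Hence $-\Lo_\Gamma J[-s]$ is an autoequivalence of $\per\Gamma$ fixing each $e_j\Gamma$. It commutes with mutation, so by Proposition~\ref{type}(1) it fixes every silting object. Since $\Theta\cong J[1]$, we obtain $\Theta T\cong T[s+1]$, and every $T$ is good.

By Lemma~\ref{compare}, $T\mapsto T_A$ preserves endomorphism rings, and so commutes with mutation. Thus $A$ has type $\cH$. Proposition~\ref{type} gives (2), and shows that $T\mapsto T_A$ is surjective. By adjunction, restriction of scalars gives an equivalence
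\begin{equation}\label{hearts}
\cA_{T_A}\xrightarrow{\ \sim\ }\cA_T,
\end{equation}
so $T_A$ determines $T$.

It remains to show that $T_A$ is tilting. By (G2) and (G3), there is a modifying generator $L$ such that $q$ identifies $\Hom(T,T[k])$ with $\uHom_R(L,L[k])$ for $k\leq0$. Consider the triangle
\[
T[s]\cong T\Lo_\Gamma J\to T\to T_A.
\]
The functor $q$ inverts the first map, since it does so for $\Gamma$ and hence for every perfect module. Therefore $\Hom(T_A,T_A[k])$ vanishes for $k\leq-s$, and equals $\uHom_R(L,L[k])$ for $-s<k\leq0$. This finishes the case $s=1$. If $s=2$, then $L$ is small, as it lies in the thick subcategory of $\uCM R$ generated by $N$. Hence $\uHom_R(L,L[-1])=0$.

(3) The group $\PBr$ acts by deck transformations, since it is trivial on $K_0$. Suppose that $\Phi$ acts trivially. Then $\Phi A\cong A$, so $\Psi\Gamma\cong\Gamma$ by (1). Thus $\Phi$ is the twist by the automorphism of $A=\End(\Gamma)$ that $\Psi$ induces. As $q\Psi\cong q$ and $q$ identifies $A$ with $\uEnd_R(N)$, this automorphism is inner. So $\Phi\cong\mathrm{Id}$.

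For surjectivity, recall that $\pi_1(\cX)$ is generated by loops which follow a path, circle one hyperplane, and return. Along a generic path the heart changes by simple tilts, and circling $Z(Y_i)=0$ performs $\mu_i^{\pm2}$. So the deck transformation of such a loop sends $\cA_A$ to $\cA_{T_A}$, where $T=\beta^{-1}\mu_i^{\pm2}\beta\,\Gamma$ for some word $\beta$ in the mutations.

Since $\nu_j\nu_j$ is the identity for every $j$, the corresponding equivalences from (G3) compose to an autoequivalence $\Psi$ of $\per\Gamma$. It satisfies $q\Psi\cong q$ and $\Psi(e_j\Gamma)=T_j$, and $[T_j]=\omega_j$. By (1), the composite $\Gamma\simeq\REnd(T)\to\REnd(T_A)$ identifies its target with $H^0\Gamma=A$. The standard equivalence defined by $T_A$ and this identification lies in $\PBr$, and induces the given deck transformation.
\end{proof}

\section{The Converse}

\subsection{Diagonal Generators}
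Say that $N$ is \emph{diagonal} if, for every good silting object $T$ with simples $Y_1,\dots,Y_n$ and for every $i$,
\begin{equation}\label{diag}
\RHom_\Gamma(T/T_i,\Theta Y_i)=0.
\end{equation}
We first derive this property from conditions (3) and (4) of Theorem~\ref{intro main}, and then show that it forces (1).

\begin{lem}\label{propagate}
Let $T\in\per\Gamma$ be silting.
\begin{enumerate}
\item If $\Theta(T/T_i)$ and $\Theta Y_i$ lie in $\cU_T[m]$, then so does $\Theta T$.
\item If $T$ is good and \eqref{diag} holds, then $\mu_iT$ is good. Hence if $N$ is diagonal, every silting object is good.
\item Suppose that $T$ is good, and that the complex in \eqref{diag} is nonzero with top cohomology in degree $-r$. Put $U=\mu_i^rT$ and $Y=Y_i[-r]$. Then $\Theta Y\in\cU_U$, $H^0_U(\Theta Y)\neq0$ and $\Hom(\Theta Y,Y)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $W$ be the top cohomology of the bimodule $\RHom(T,\Theta T)$, and suppose that it lies in degree $t>-m$. Then $(1-e_i)W=0$, and $Y_i\otimes_{\End(T)}W=H^t_T(\Theta Y_i)=0$. Nakayama's lemma gives $W=0$, a contradiction.

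(2) and (3). Goodness gives $\Theta Y_i\in\cU_T[2]$, so $\Hom(\Theta Y_i,Y_i)=0$, and $r\geq2$ in (3). Put $G_s=\RHom((\mu_i^sT)_i,\Theta Y_i[-s])$. Then $G_0$ lies in degrees at most $-2$, and \eqref{mut} gives triangles
\[
\RHom(Q,\Theta Y_i[-s])\to G_s\to G_{s-1}\quad\text{with }Q\in\add(T/T_i).
\]
In case (2) the first term vanishes, so $\Theta Y_i[-1]\in\cU_{\mu_iT}[2]$. The same holds for $\Theta(T/T_i)$, so (1) shows that $\mu_iT$ is good. The last claim of (2) follows from Proposition~\ref{type}(1).

In case (3) the first term lies in degrees at most $s-r$. So $G_r$ lies in degrees at most $0$, while $\RHom(T/T_i,\Theta Y)$ has top degree exactly $0$.
\end{proof}

\begin{prop}\label{tilting diag}
If every silting complex of $A$ is tilting, then $N$ is diagonal.
\end{prop}
\begin{proof}
Let $T$ be good. Then $\REnd(T)\to\REnd(T_A)$ is an isomorphism on $H^0$, and its target has no other cohomology. By (G3), it is the map $\Gamma(L)\to\uEnd_R(L)$ for another modifying generator $L$. So we may assume that $T=\Gamma$.

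Use the notation of Lemma~\ref{exchange}, and put $e=1-e_i$ and $G=\uHom_R(N',-)$. That lemma gives exact sequences
\begin{gather*}
GQ_1\to GQ_0\to GN_i\to0,\\
\uHom(Q_0,N')\to\uHom(Q_1,N')\to\uHom(N_i,N')\to0.
\end{gather*}
Let $P$ be the complex obtained by applying $\uHom(N,-)$ to $N_i\to Q_1\to Q_0$, placed in degrees $-2,-1,0$. By the second sequence, $P$ arises from $e_iA$ by twice taking the cone of a left $\add(eA)$-approximation. So $eA\oplus P$ is a possibly non-basic silting complex, and hence is tilting. In particular $0\to GN_i\to GQ_1\to GQ_0$ is exact.

Splicing shows that the periodic complex $GQ_\bullet$ resolves $GN_i=e_iAe$. On the other hand, $\Hom_R(N',Q_\bullet)$ is a projective resolution of $e_i\Lambda e$ over $e\Lambda e$. Therefore $\Lambda e\Lo_{e\Lambda e}eAe\cong Ae$. Since $Y_ie=0$, we conclude using (G1) that
\[
(\Theta Y_i)e\cong Y_i\Lo_\Gamma Ae\cong Y_i\Lo_\Lambda Ae=0.\qedhere
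\]
\end{proof}

\subsection{Three Curves}
In this subsection, $n=3$ and $A$ has type $\cH$. Call a ray \emph{multiple} if it lies on at least three hyperplanes of $\cH$.

\begin{lem}\label{arrow}
Let $U\in\per\Gamma$ be silting, with simples $Y_i,Y_j,Y_k$. Suppose that
\[
\Theta Y_i\in\cU_U,\quad\Theta(U/U_i)\in\cU_U[1],\quad\Hom(\Theta Y_i,Y_i)=0,\quad\Hom(\Theta Y_i,Y_j)\neq0.
\]
Then both rays of $C_U$ on the wall defined by $[Y_j]$ are multiple.
\end{lem}
\begin{proof}
By Lemmas~\ref{propagate}(1) and~\ref{compare}, $U_A$ is silting. Its cone is a chamber whose closure contains $C_U$, so it equals $C_U$. It follows that each $(U_l)_A$ is indecomposable. Thus
\[
\phi\colon E=\End(U)\to E'=\End(U_A)
\]
is a map of basic algebras, which is an isomorphism modulo their radicals $\fr$ and $\fr'$. We use the same names for their simples.

\emph{Step 1: there is a new arrow.} The cokernel $W$ of $\phi$ satisfies $(1-e_i)W=0$, and $\Hom(\Theta Y_i,Y_l)$ is dual to $e_i\bigl(W/(\fr W+W\fr)\bigr)e_l$. This space vanishes for $l=i$, so $W=W(1-e_i)E$ by Nakayama's lemma. Consequently
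\[
(1-e_i)\fr'\subseteq\phi(\fr),\qquad \fr'e_i\subseteq\phi(\fr)+E'(1-e_i)E'e_i,
\]
and so $\fr'^2\subseteq\fr E'+E'\fr$.

The case $l=j$ now gives a nonzero functional on $e_i(\fr'/\fr'^2)e_j$ which vanishes on the image of $\fr$. This is a nonzero class in $\Ext^1_{E'}(Y_i,Y_j)$ whose restriction to $E$ is zero. By Proposition~\ref{type}(3), the ray $[Y_i]=[Y_j]=0$ is multiple. The same result shows that this class spans the Ext group, so \emph{every} extension of $Y_i$ by $Y_j$ over $E'$ splits over $E$.

\emph{Step 2: the other ray.} Suppose that the ray $[Y_j]=[Y_k]=0$ is not multiple. By Proposition~\ref{type}(3) for both $A$ and $\Gamma$, there are no extensions between $Y_j$ and $Y_k$ in either direction, over $E'$ or over $E$.

By \eqref{sum root}, the class $\alpha=[Y_i]+[Y_j]+[Y_k]$ defines a hyperplane of $\cH$. Choose a chamber with a wall in this hyperplane, on which $\alpha>0$, $[Y_j]>0$ and $[Y_k]<0$. Let $\mathcal B$ be the heart of a silting object two-term over $U_A$ with this cone. It has a simple $M$ of class $\alpha$, and $M$ is an $E'$-module.

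Since $Y_k\in\mathcal B[1]$, we have $\Hom(Y_k,M)=0$. Since $Y_j\in\mathcal B$, a nonzero map $M\to Y_j$ would be a monomorphism in $\mathcal B$. Its cone would then be a nonzero object of $\mathcal B\cap\cA_{U_A}[1]$, which is impossible. So $Y_k$ is not in the socle of $M$, and $Y_j$ is not in its top. As there are no arrows between $j$ and $k$, the module $M$ is uniserial, with factors $Y_k,Y_i,Y_j$ from the top down.

By Step 1, the radical of $M$ splits over $E$, so $Me_i$ is an $E$-submodule of $M$. Also $M$ is generated by $Me_k$ over $E$, because $e_kE'=\phi(e_kE)$. Hence $M/Me_i$ is a non-split extension of $Y_k$ by $Y_j$ over $E$. This is a contradiction.
\end{proof}

The end of the next proof is modelled on the classical closest-point proofs of the Sylvester--Gallai theorem.

\begin{prop}\label{three}
If $n=3$ and $A$ has type $\cH$, then $N$ is diagonal.
\end{prop}
\begin{proof}
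Suppose not, and take $U$ as in Lemma~\ref{propagate}(3). From now on write $Y_i,Y_j,Y_k$ for the simples of $U$, and $\theta_i,\theta_j,\theta_k$ for their classes. We have
\[
\Theta Y_i\in\cU_U,\qquad\Theta(U/U_i)\in\cU_U[2],\qquad\Hom(\Theta Y_i,Y_i)=0.
\]
The nonzero module $H^0_U(\Theta Y_i)$ has a simple quotient, which cannot be $Y_i$. Say it is $Y_j$. This gives a map $\Theta Y_i\to Y_j$ whose cone lies in $\cU_U[1]$.

\emph{Step 1: moving along the wall.} Let $C$ be any chamber in the region $\theta_i,\theta_j>0$ with a wall in $\theta_i=0$. Choose $U'$ two-term over $U$ with cone $C$. Then $Y_i$ and $Y_j$ lie in $\cA_{U'}$. Moreover $Y_i$ is simple there, as its class is the primitive normal to a wall of $C$. Give it the label $i$.

The summands of $U'/U'_i$ are orthogonal to $Y_i$, so their minimal two-term presentations involve only $U/U_i$. Hence $\Theta(U'/U_i')\in\cU_U[1]\subseteq\cU_{U'}[1]$.

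Since $\cU_U\subseteq\cU_{U'}$, we have $\Theta Y_i\in\cU_{U'}$, and $H^0_{U'}(\Theta Y_i)\to Y_j$ is surjective. Let $Y'$ be a simple quotient of $Y_j$ in $\cA_{U'}$. Then $\Hom(\Theta Y_i,Y')\neq0$, so $Y'\neq Y_i$. Also $Y'\in\cA_U$, because there are no nonzero maps from $\cA_U$ to $\cA_U[-1]$. Applying Lemma~\ref{arrow} to $U'$ gives the following.
\begin{itemize}
\item[($\dagger$)] $C$ has a wall other than $\theta_i=0$ which does not separate $C$ from $C_U$, and both of whose rays are multiple.
\end{itemize}
In particular the \emph{apex} of $C$, meaning its ray outside $\theta_i=0$, is multiple.

\emph{Step 2: an affine picture.} Work in the plane $\theta_j=1$, with coordinates $(x,y)=(-\theta_k,\theta_i)$. Each hyperplane has an equation $a\theta_i+b\theta_j+c\theta_k=0$ with $a,b,c\geq0$. Those with $c=0$ do not meet $y\geq0$, apart from the axis $y=0$ itself. The others are the lines $x=(b+ay)/c$, which we call \emph{slanted}. The chamber $C_U$ lies to the left of all slanted lines.

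Let $0=x_1<\dots<x_m$ be the points where slanted lines meet the axis. By \eqref{sum root}, $m\geq2$. For $s\geq2$, apply ($\dagger$) to the chamber above $[x_{s-1},x_s]$. Its left wall separates it from $C_U$, so the wall in ($\dagger$) is the right one. Therefore at least two slanted lines pass through each of $x_2,\dots,x_m$.

\emph{Step 3: the contradiction.} Suppose that two slanted lines meet in $y>0$, and choose such a point $z$ of least height. If only two lines pass through $z$, then no line enters the triangle that they form with the axis, since it would leave through a lower crossing. This triangle is then a chamber whose apex is not multiple, contradicting ($\dagger$).

If three lines pass through $z$, the middle one meets the axis at some $x_s$ with $s\geq2$. A second slanted line through $x_s$ leaves the triangle formed by the outer two at a crossing lower than $z$. This contradicts the choice of $z$.

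So no two slanted lines meet in $y>0$. Let $\ell$ be the rightmost slanted line. The chamber to its right has apex the point at infinity of $\ell$. This apex is multiple, so another slanted line is parallel to $\ell$. That line starts to the left of $x_m$, so it crosses the second slanted line through $x_m$ in $y>0$. This is the final contradiction.
\end{proof}

\subsection{Recovering the Geometry}

\begin{prop}\label{geometry}
Suppose that $n\geq2$ and that $N^*$ is diagonal. Then $N$ is small or self-dual.
\end{prop}
\begin{proof}
By Lemma~\ref{propagate}(2), the vanishing \eqref{diag} holds for all silting objects of $\per\Gamma^{\mathrm{op}}$. These are the objects $\RHom_\Gamma(T,\Gamma)$ with $T$ silting in $\per\Gamma$, and their simples are the $\bC$-duals of the $Y_i$. Dualising, and using $\RHom(T_j,Y_i)=0$, we obtain
\begin{equation}\label{orth}
\RHom_\Gamma((T_j)_A,Y_i)=0\quad\text{for all silting $T$ and all $i\neq j$.}
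\end{equation}

\emph{Step 1: $A$ has finite projective dimension over $\Lambda$.} For $P\in\per\Gamma$, put $FP=P_A\Lo_S\bC$. This lies in $\cD(\ov\Gamma)\subset\D^{\mathrm b}(\operatorname{mod}\ov\Lambda)$, since $S$ is regular. The simples $Y_i$ of $T$ are restricted from the simples of $T\Lo_S\bC$, which we denote by the same letters. By adjunction and (G1), \eqref{orth} says that $\RHom_{\ov\Lambda}(FT_j,Y_i)=0$ for $i\neq j$.

Apply Lemma~\ref{sing} to $\ov\Lambda$, and write $M_x$ for the image of $M$ in the Kleinian category $\uCM R_x$. By \eqref{cartan}, any two nonzero objects of this category have a nonzero Hom space. Furthermore, Ext groups over $\ov\Lambda$ in large degrees are computed in $\Dsg(\ov\Lambda)$ \cite{Bu}. So if $\RHom_{\ov\Lambda}(M,M')=0$, then for each $x$ either $M_x=0$ or $M'_x=0$.

Suppose that $(F\Gamma)_x\neq0$ for some $x$. For every silting $T$, the $Y_i$ generate $\cD(\ov\Gamma)$, so $(Y_i)_x\neq0$ for some $i$. Then $(FT_j)_x=0$ for all $j\neq i$. Thus every silting object has exactly one indecomposable summand that is not killed by $(F-)_x$.

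Let $e_i\Gamma$ be this summand for $T=\Gamma$. As $n\geq2$, \eqref{cartan} gives nonzero maps from $e_iA$ to the other projectives. So there is an irreducible map $e_iA\to e_jA$ for some $j\neq i$. Then $e_i\Gamma$ occurs in the middle term $Q$ of the triangle \eqref{mut} for $\mu_j\Gamma$, and so $(FT'_j)_x\cong(FQ)_x\neq0$. Thus $\mu_j\Gamma$ has two summands that are not killed, a contradiction.

Hence $F\Gamma=A\Lo_\Lambda\ov\Lambda$ is perfect over $\ov\Lambda$. Minimal resolutions stay minimal under reduction, so Step 1 follows.

\emph{Step 2: ranks over $S$.} Assume that $N$ is not small. Choose $j$ and a prime $\fp$ of height two such that $(N_j)_\fp$ is not free. By Step 1 and \eqref{orth}, the minimal projective resolution of the $\Lambda$-module $e_jA$ is finite and involves only $e_0\Lambda$ and $e_j\Lambda$. It begins with $e_j\Lambda$, followed by copies of $e_0\Lambda$, and its second syzygy is $\Hom_R(N,\Omega N_j)$. So the rest of it comes from an exact sequence
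\[
0\to L_t\to\dots\to L_2\to\Omega N_j\to0,\qquad L_l\in\add(R\oplus N_j).
\]

At $\fp$, the module $\Hom_R(N,\Omega N_j)$ is CM and has finite projective dimension over a Gorenstein order. It is therefore projective, and the sequence splits at $\fp$. Over $\widehat R_\fp$, the modules $N_j$ and $\Omega N_j$ have the same nonzero number of non-free indecomposable summands. Counting these shows that the alternating sum of the multiplicities of $N_j$ in the $L_l$ is $1$.

Thus $[e_jA]=2[e_j\Lambda]$ modulo $[e_0\Lambda]$. Applying Lemma~\ref{euler} to $e_jA\Lo_S\bC$ gives
\begin{equation}\label{ranks}
\rank_S e_jAe_k=2(\omega_j,\omega_k)\quad\text{for all }k\geq1.
\end{equation}
These numbers are positive, so every $N_k$ is non-free at some prime of height two. Hence \eqref{ranks} holds for all $j$ as well.

\emph{Step 3: self-duality.} The rank of an $S$-module is at most the dimension of its reduction. Comparing \eqref{ranks} with \eqref{cartan} for $k=j$ gives $(\omega_j,\omega_j)\leq(\omega_{\iota j},\omega_j)$. The two weights have the same length, so $\iota j=j$. Now \eqref{ranks} and \eqref{cartan} agree for all $j$ and $k$, so $A$ is free over $S$.

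Reducing the triangle $\tau_{<0}\Gamma\to\Gamma\to A$ then shows that $H^{-1}\Gamma\to H^{-1}\ov\Gamma$ is surjective. By (G2), there is a map $N_j\to\Omega N_j$ whose reduction is a stable isomorphism $\ov N_j\to\Omega\ov N_j$. Both of these modules are indecomposable and non-free, so the reduction is an isomorphism. By Nakayama's lemma and flatness over $S$, so is $N_j\to\Omega N_j$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For every modifying generator with $n\geq2$, conditions \textup{(1)--(3)} of Theorem~\ref{intro main} are equivalent. If $n\geq3$, they are equivalent to \textup{(4)}.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is Theorem~\ref{positive}, and (2)$\Rightarrow$(4) is clear.

(2)$\Rightarrow$(3). By Corollary~\ref{A type}, $A$ has type $\cH$. Two silting complexes with the same cone give points in the same fibre of $p$, so they differ by an autoequivalence. Thus whether $T$ is tilting depends only on $C_T$. In particular, if $T$ is tilting then so is $\mu_i^2T$. By Proposition~\ref{type}(1), it suffices to deduce that $\mu_iT$ is tilting.

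Put $P=T/T_i$, and let $T_i'\to Q\to T_i$ and $T_i''\to Q'\to T_i'$ be the two exchange triangles. Let $k<0$. Since $T$ is tilting, the first triangle gives $\Hom(P,T_i'[k])=0$ and $\Hom(T_i',T_i[k-1])=0$. Since $\mu_i^2T$ is tilting, the second gives $\Hom(T_i',P[k])=0$. Using the first triangle once more gives $\Hom(T_i',T_i'[k])=0$, as required.

(3)$\Rightarrow$(1). Condition (3) passes to $A^{\mathrm{op}}$. So $N^*$ is diagonal by Proposition~\ref{tilting diag}, and Proposition~\ref{geometry} applies.

(4)$\Rightarrow$(1), for $n\geq3$. Again $A$ has type $\cH$. Suppose that $N$ is not small, and choose $j$ such that $R\oplus N_j$ is not small. Any given $N_k$ occurs in a summand $L$ of $N$ which contains $R\oplus N_j$ and has exactly three non-free summands. By Lemma~\ref{heredity} and Proposition~\ref{three}, $L^*$ is diagonal. As $L$ is not small, it is self-dual by Proposition~\ref{geometry}. Hence $\Omega N_k\cong N_k$ for all $k\geq1$.
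\end{proof}

\section{Corollaries}

Choose a point $\theta_C$ in each chamber $C$ of $\cH$. The Deligne groupoid can be described as the fundamental groupoid of $\cX$ on the base points $\ii\theta_C$ \cite{De}.

\begin{cor}\label{braid cor}
Suppose that the crepant contraction $f$ is small or self-dual.
\begin{enumerate}
\item $\pi_1(\cX)$ embeds in the group of standard autoequivalences of $A$.
\item Basic tilting complexes of $A$, up to isomorphism, are in bijection with morphisms in the Deligne groupoid that end at $C_A$.
\item Restriction of scalars induces an isomorphism $\Stab\cD(A)\cong\Stab\cC$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is Theorem~\ref{positive}(3).

For (2), the map $T\mapsto(\ii\theta_C,\cA_T)$ identifies the tilting complexes with cone $C$ with the fibre $p^{-1}(\ii\theta_C)$. Since $p$ is universal, this fibre is the set of homotopy classes of paths from $\ii\theta_C$ to $\ii\theta_{C_A}$.

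For (3), the tilting equivalence and (G1) identify $\cC$ with $\cD(\Gamma)$. By \eqref{hearts}, restriction gives a bijection on hearts which is an equivalence on each. So it gives a bijection on stability conditions which preserves central charges, semistable objects and phases. Such a bijection is an isomorphism of complex manifolds.
\end{proof}

\begin{cor}\label{preproj cor}
Let $I\subseteq\Delta$ have at least three vertices, and put $e=\sum_{j\in I}e_j$. The central charge map on $\Stab\D^{\mathrm b}(\operatorname{mod}e\Pi e)$ is a covering of its image if and only if $\iota$ fixes $I$ pointwise. In that case it is the universal cover of $\cX$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} with $d=2$ to $N=R\oplus\bigoplus_{j\in I}V_j$. This module is never small, and $\Omega V_j\cong V_{\iota j}$.
\end{proof}

\begin{cor}\label{type A}
Let $h_1,\dots,h_{n+1}\in\bC[[x_1,\dots,x_{d-1}]]$ be nonzero non-units, with $n\geq3$. Put
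\[
R=\frac{\bC[[u,v,x_1,\dots,x_{d-1}]]}{(uv-h_1\cdots h_{n+1})},\qquad N_j=(u,h_1\cdots h_j).
\]
Then $p$ is a covering of its image if and only if the $h_j$ are pairwise coprime.
\end{cor}
\begin{proof}
For $i<j$, the module $\Hom_R(N_i,N_j)\cong(u,h_{i+1}\cdots h_j)$ and its dual are CM, so $N$ is a modifying generator. The non-free locus of $N_j$ is cut out by $u$, $v$, $h_1\cdots h_j$ and $h_{j+1}\cdots h_{n+1}$. Hence $N$ is small exactly when the $h_j$ are pairwise coprime. It is never self-dual, since in type $A$ the permutation $\iota$ fixes at most one vertex. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
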